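\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\shift}{\mathbf{S}}

\begin{document}

\title[A short proof of the semigroup estimate]{Multistep finite difference schemes\\
with Dirichlet boundary conditions:\\
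A short proof of the semigroup estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the semigroup estimate of Boutin and Coulombel for multistep
discretizations of the transport equation on a half-line with homogeneous Dirichlet conditions. After a
transform in time, the scheme becomes the identity minus a contraction, up to two invertible triangular
factors, and the estimate follows from Parseval's identity. Neither boundary layer expansions nor GKS theory
are needed. The argument also improves the result: the bound is uniform in time, it has no remainder term, it
holds for all $L^2$ data, and it only requires the scheme to be stable on the whole line.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Does a scalar finite difference scheme that is $\ell^2$-stable on the whole line remain stable on a half-line,
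when the missing values are set to zero? With two time levels the answer is immediate, because one time step is
a contraction and so is the truncation. With more time levels, the stability on the whole line is encoded in an
energy that the truncation may increase. The theory of {\sc Gustafsson}, {\sc Kreiss} and {\sc Sundstr\"om}
\cite{gks} does apply to Dirichlet conditions, see \cite{gt,notes}, but its ``strong stability'' is a weighted
$\ell^2$ bound in time for zero initial data. A {\it semigroup estimate} is a bound at each time in terms of the
initial data. The passage from the former to the latter was carried out for two time levels in \cite{wu,cg}.

{\sc Boutin} and {\sc Coulombel} \cite{bc} proved a semigroup estimate for the Dirichlet problem with any number
of time levels, up to a remainder that involves the $H^2$ norm of the initial condition. They count the decaying
stationary modes, build a boundary layer profile and a corrector, estimate the consistency errors for each sign
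of the velocity, and conclude by the strong stability theorem of \cite{gt,notes}. By an energy method,
{\sc Coulombel} \cite{lg1,lg2} then showed that strong stability implies an estimate with no remainder. His
results cover general boundary conditions and several space dimensions. They assume, however, that the discrete
boundary is noncharacteristic and that the roots of the dispersion relation are simple or cross analytically, so
they do not contain the theorem of \cite{bc}, see Section~\ref{sect4}. For Dirichlet conditions, both approaches
take strong stability as an input.

In this article, we prove the estimate with no remainder directly from stability on the whole line. The tools
are Parseval's identity, Cauchy's inequalities and Schwarz's lemma. We have not found this argument, nor the
result in this generality, in the literature, but its ingredients are known. The multiplier $M$ below is the
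Leray--G{\aa}rding multiplier of \cite{lg1}, and Lemma~\ref{lm:multiplier}, which repeats the usual proof of the
Gauss--Lucas theorem, is a counterpart of the energy balance found there. Wiener--Hopf factorization was applied
to difference schemes by {\sc Strang} \cite{strang} and {\sc Osher} \cite{osher}. Removing triangular factors
from a Toeplitz operator so as to invert it by a Neumann series is a classical device, associated with
{\sc Widom} and {\sc Devinatz}, see \cite{bs}; related resolvent bounds are in \cite{peller,gkv}. Lastly,
Lemma~\ref{lm:coefficients} is an operator form of {\sc Carath\'eodory}'s coefficient inequality, proved by the
truncation argument of {\sc Rogosinski} \cite{rogosinski} and {\sc Clunie} \cite{clunie}. The simplification comes
from factorizing {\it the multiplier} instead of the symbol of the scheme. The symbol has zeros on the unit
torus, which are the source of the technicalities in normal mode analysis, whereas the multiplier has none.

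\subsection{Notations}

We work in the setting of \cite{bc}. The equation to be approximated is
\[
\partial_t u+a\,\partial_x u=0\,,\quad t>0\,,\ x>0\,,\qquad u|_{t=0}=u_0\,,
\]
with $a\neq0$, and with $u|_{x=0}=0$ when $a>0$. The ratio $\lambda:=\Delta t/\Delta x$ is fixed,
$\Delta t\in(0,1]$, and we write $x_j:=j\,\Delta x$, $t^n:=n\,\Delta t$. Given integers $k\ge1$, $p,r\ge0$ and
real coefficients $\alpha_\sigma,\beta_\sigma,a_\ell$ with $\alpha_k=1$, the scheme reads
\begin{align}
\sum_{\sigma=0}^k\alpha_\sigma\,u_j^{n+\sigma}
+\lambda\sum_{\sigma=0}^{k-1}\beta_\sigma\sum_{\ell=-r}^p a_\ell\,u_{j+\ell}^{n+\sigma}&=0\,,
&& j\ge r\,,\quad n\ge0\,,\label{eq:scheme}\\
u_j^n&=0\,, && 0\le j\le r-1\,,\quad n\ge k\,.\label{eq:dirichlet}
\end{align}
The initial data considered in \cite{bc} are the averages
\begin{equation}
\label{eq:initial}
u_j^n:=\frac1{\Delta x}\int_{x_j}^{x_{j+1}}u_0(x-a\,t^n)\,{\rm d}x\,,\qquad j\ge0\,,\quad 0\le n\le k-1\,,
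\end{equation}
where $u_0$ is set to zero on $\RR^-$. We make a single assumption.

\begin{assumption}[Stability for the Cauchy problem]
\label{as:stability}
There is a constant $C_0$ such that, if the recurrence \eqref{eq:scheme} is imposed for all $j\in\ZZ$, its
solutions with square summable initial data obey
\[
\sup_{n\ge0}\,\sum_{j\in\ZZ}|u_j^n|^2\le C_0\sum_{\sigma=0}^{k-1}\sum_{j\in\ZZ}|u_j^\sigma|^2\,.
\]
\end{assumption}

The coefficients being real, it makes no difference to allow complex solutions. Let $\DD$ be the open unit disk
and $\Sone$ its boundary. We introduce the Laurent polynomials
\[
\calA(\kappa):=\sum_{\ell=-r}^p a_\ell\,\kappa^\ell\,,\qquad
q_\sigma(\kappa):=\alpha_\sigma+\lambda\,\beta_\sigma\,\calA(\kappa)\quad(0\le\sigma<k)\,,\qquad q_k:=1\,.
\]
Assumption~\ref{as:stability} will only be used through the usual {\it root condition}:
\begin{equation}
\label{eq:root}
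\begin{gathered}
\text{for each $\kappa\in\Sone$, the roots $z_1,\dots,z_k$ of $\textstyle\sum_{\sigma=0}^k q_\sigma(\kappa)\,z^\sigma$
lie in $\Dbar$,}\\
\text{and those on $\Sone$ are simple.}
\end{gathered}
\end{equation}
Let us recall why it holds. Let $\kappa\in\Sone$, and let $(y_n)$ solve
$\sum_\sigma q_\sigma(\kappa)\,y_{n+\sigma}=0$. The solution on $\ZZ$ with initial data
$y_\sigma\,\kappa^j\,\mathbf{1}_{|j|\le J}$ equals $y_n\,\kappa^j$ for $|j|\le J-n\,(p+r)$. Applying
Assumption~\ref{as:stability}, dividing by $2J+1$ and letting $J\to\infty$ with $n$ fixed, we get
$|y_n|^2\le C_0\sum_{\sigma<k}|y_\sigma|^2$. This excludes $y_n=z^n$ with $|z|>1$ and $y_n=n\,z^n$ with $|z|=1$,
whence \eqref{eq:root}.

\subsection{Main result}

We are going to prove the following.

\begin{theorem}[Semigroup estimate]
\label{thm:main}
Under Assumption~\ref{as:stability}, there is a constant $C$, depending only on $\lambda$ and on the coefficients
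of the scheme, such that every solution to \eqref{eq:scheme}--\eqref{eq:dirichlet} with square summable initial
data satisfies
\begin{equation}
\label{eq:discrete}
\sup_{n\ge0}\,\sum_{j\ge0}|u_j^n|^2\le C\sum_{\sigma=0}^{k-1}\sum_{j\ge0}|u_j^\sigma|^2\,.
\end{equation}
In particular, for all $u_0\in L^2(\RR^+)$ and $\Delta t\in(0,1]$, the solution with initial data
\eqref{eq:initial} satisfies
\begin{equation}
\label{eq:main}
\sup_{n\ge0}\,\sum_{j\ge0}\Delta x\,|u_j^n|^2\le k\,C\,\|u_0\|_{L^2(\RR^+)}^2\,.
\end{equation}
\end{theorem}

The main theorem of \cite{bc} assumes, in addition to Assumption~\ref{as:stability}, that the space and time
discretizations are consistent, that $\calA$ has no zero on $\Sone\setminus\{1\}$, and that $u_0\in H^2(\RR^+)$
satisfies $u_0(0)=0$, together with $u_0'(0)=0$ if $a>0$. Its conclusion is that, for $T>0$ and $\mu\in[0,1/3]$,
\begin{equation}
\label{eq:bc}
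\sup_{n\,\Delta t\le T}\,\sum_{j\ge0}\Delta x\,|u_j^n|^2\le C\,\Big(\|u_0\|_{L^2(\RR^+)}^2
+\Delta t^{1-3\mu}\,{\rm e}^{2\,T\,\Delta t^\mu}\,\|u_0\|_{H^2(\RR^+)}^2\Big)\,,
\end{equation}
with $C$ independent of $T,\Delta t,\mu,u_0$. The last term is nonnegative, so \eqref{eq:main} implies
\eqref{eq:bc} with the same uniformity.

The factorization is constructed in Section~\ref{sect2}, and Theorem~\ref{thm:main} is deduced from it in
Section~\ref{sect3}. Section~\ref{sect4}, which is not needed for the proof, illustrates the scope of the result.

\section{Factorization of the scheme}
\label{sect2}

\subsection{The generating series}

For a continuous function $b$ on $\Sone$ with Fourier coefficients $b_\ell$, let $b(\shift)$ be the operator on
$\ell^2(\ZZ)$ given by $(b(\shift)v)_j:=\sum_\ell b_\ell\,v_{j+\ell}$. It is a Fourier multiplier, so
$\|b(\shift)\|\le\max|b|$ and $(b\,c)(\shift)=b(\shift)\,c(\shift)$. Let $\calH\subset\ell^2(\ZZ)$ consist of the
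sequences that vanish for $j<r$, and let $\Pi$ be the orthogonal projection onto $\calH$. The Toeplitz operator
$\calT(b):=\Pi\,b(\shift)|_{\calH}$ satisfies
\begin{equation}
\label{eq:toeplitz}
\|\calT(b)\|\le\max_{\Sone}|b|\,,\qquad \calT(b_+\,b\,b_-)=\calT(b_+)\,\calT(b)\,\calT(b_-)\,,
\end{equation}
whenever $b_+$ has only Fourier modes $\ell\ge0$ and $b_-$ has only modes $\ell\le0$. Indeed, $b_-(\shift)$ maps
$\calH$ into itself, and $\Pi\,b_+(\shift)=\Pi\,b_+(\shift)\,\Pi$. For a function $f(\zeta,\kappa)$ of two
variables, we write $\calT_\zeta(f):=\calT(f(\zeta,\cdot))$.

Let $(u_j^n)$ solve \eqref{eq:scheme}--\eqref{eq:dirichlet}, and set $v^n:=(u_j^n)_{j\ge r}\in\calH$. The
boundary values vanish from time level $k$ on, so
\[
\sum_{\sigma=0}^k\calT(q_\sigma)\,v^{n+\sigma}=0\,,\qquad n\ge k\,.
\]
With
\[
L(\zeta,\kappa):=\sum_{\sigma=0}^k q_\sigma(\kappa)\,\zeta^{k-\sigma}\,,\qquad
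f^m:=\sum_{i=0}^m\calT(q_{k-i})\,v^{k+m-i}\quad(0\le m<k)\,,
\]
this recurrence is the identity of formal power series
\begin{equation}
\label{eq:generating}
\calT_\zeta(L)\,\sum_{n\ge0}v^{k+n}\,\zeta^n=\sum_{m=0}^{k-1}f^m\,\zeta^m\,.
\end{equation}
Our task is therefore to show that $\calT_\zeta(L)^{-1}$ has bounded Taylor coefficients.

\subsection{A preliminary result}

We compare $L$ with the multiplier
\[
M:=L-\frac{\zeta}{k}\,\partial_\zeta L\,.
\]
Both $L$ and $M$ equal $1$ at $\zeta=0$.

\begin{lemma}
\label{lm:multiplier}
On $\Dbar\times\Sone$, the function $M$ does not vanish, and $s:=1-L/M$ satisfies $|s(\zeta,\kappa)|\le|\zeta|$.
\end{lemma}

\begin{proof}
Fix $\kappa\in\Sone$, so that $L=\prod_i(1-\zeta z_i)$ with the roots $z_i$ of \eqref{eq:root}, and let
$|\zeta|\le1$. If $L\neq0$, then
\[
\operatorname{Re}\frac ML=\frac1k\sum_{i=1}^k\operatorname{Re}\frac1{1-\zeta z_i}\ge\frac12\,,
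\]
because $|\zeta z_i|\le1$. Hence $M\neq0$ and $|M-L|\le|M|$, that is, $|s|\le1$. If $L=0$, then \eqref{eq:root}
shows that $|\zeta|=1$ and that this zero is simple. Hence $M=-\zeta\,\partial_\zeta L/k\neq0$ and $s=1$. We have
thus $|s|\le1$ on $\Dbar$ and $s(0,\kappa)=0$, and Schwarz's lemma concludes.
\end{proof}

\subsection{The triangular factors}

Let $\calW$ be the Banach algebra of functions on $\Dbar\times\Sone$ of the form
\[
f(\zeta,\kappa)=\sum_{n\ge0}\sum_{\ell\in\ZZ}f_{n,\ell}\,\zeta^n\kappa^\ell\,,\qquad
\|f\|_{\calW}:=\sum_{n,\ell}|f_{n,\ell}|<\infty\,.
\]
By \eqref{eq:toeplitz}, for $f\in\calW$ we have
\begin{equation}
\label{eq:summable}
\calT_\zeta(f)=\sum_{n\ge0}F_n\,\zeta^n\qquad\text{with}\qquad\sum_{n\ge0}\|F_n\|\le\|f\|_{\calW}\,.
\end{equation}

By Lemma~\ref{lm:multiplier} and compactness, there is $R>1$ such that $M$ has no zero in
\[
\Omega:=\{|\zeta|<R\}\times\{1/R<|\kappa|<R\}\,.
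\]
Therefore $s$ and
\[
g(\zeta,\kappa):=\int_0^\zeta\frac{\partial_\zeta M}{M}(\omega,\kappa)\,{\rm d}\omega
\]
are holomorphic on $\Omega$, and $M={\rm e}^g$ since $M(0,\kappa)=1$. Both $s$ and $g$ belong to $\calW$, because
Cauchy's inequalities show that their Laurent coefficients are $O(\rho^{-n-|\ell|})$ for $1<\rho<R$.

Split $g=g_++g_-$, where $g_+$ collects the terms with $\ell\ge0$ and $g_-$ those with $\ell<0$. The functions
${\rm e}^{\pm g_+}\in\calW$ have only modes $\ell\ge0$, and ${\rm e}^{\pm g_-}\in\calW$ have only modes
$\ell\le0$. Since $L={\rm e}^{g_+}\,(1-s)\,{\rm e}^{g_-}$, the product rule in \eqref{eq:toeplitz} gives, for
$\zeta\in\DD$,
\begin{equation}
\label{eq:factorization}
\calT_\zeta(L)=\calT_\zeta({\rm e}^{g_+})\,\big(I-\calT_\zeta(s)\big)\,\calT_\zeta({\rm e}^{g_-})\,,\qquad
\calT_\zeta({\rm e}^{g_\pm})^{-1}=\calT_\zeta({\rm e}^{-g_\pm})\,.
\end{equation}

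\section{Proof of the main result}
\label{sect3}

\subsection{The Taylor coefficients of the inverse}

The middle factor in \eqref{eq:factorization} is handled by the following lemma.

\begin{lemma}
\label{lm:coefficients}
Let $B$ be a holomorphic function on $\DD$, whose values are operators on a Hilbert space, such that
$\|B(\zeta)\|\le|\zeta|$. Then $(I-B(\zeta))^{-1}=\sum_{n\ge0}H_n\,\zeta^n$ on $\DD$, with $\|H_n\|\le1$ for all $n$.
\end{lemma}

\begin{proof}
The inverse exists and is holomorphic by the Neumann series, and $H_0=I$. Fix a vector $h_0$ and $n\ge1$, and set
$h_m:=H_m\,h_0$. We have $B(\zeta)\sum_{m\ge0}h_m\,\zeta^m=\sum_{m\ge1}h_m\,\zeta^m$. As $B(0)=0$, it follows that
\[
B(\zeta)\sum_{m=0}^{n-1}h_m\,\zeta^m=\sum_{m=1}^{n}h_m\,\zeta^m+O(\zeta^{n+1})\,.
\]
We apply Parseval's identity on the circle $|\zeta|=\rho<1$, use $\|B\|\le1$, and let $\rho\to1$. This yields
\[
\sum_{m=1}^n\|h_m\|^2\le\sum_{m=0}^{n-1}\|h_m\|^2\,,
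\]
which is the inequality $\|h_n\|\le\|h_0\|$.
\end{proof}

\begin{proposition}
\label{prop:inverse}
On $\DD$, we have $\calT_\zeta(L)^{-1}=\sum_{n\ge0}G_n\,\zeta^n$ with $\|G_n\|\le K:=\exp\|g\|_{\calW}$ for all $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:summable}, \eqref{eq:toeplitz} and Lemma~\ref{lm:multiplier}, we can apply
Lemma~\ref{lm:coefficients} to $B(\zeta):=\calT_\zeta(s)$. Write $\calT_\zeta({\rm e}^{-g_\pm})=\sum_n E_n^\pm\,\zeta^n$.
Inverting the three factors in \eqref{eq:factorization}, we obtain
\[
G_n=\sum_{n_1+n_2+n_3=n}E_{n_1}^-\,H_{n_2}\,E_{n_3}^+\,.
\]
Since $\|H_{n_2}\|\le1$, the bound \eqref{eq:summable} gives
\[
\|G_n\|\le\|{\rm e}^{-g_-}\|_{\calW}\,\|{\rm e}^{-g_+}\|_{\calW}
\le\exp\big(\|g_-\|_{\calW}+\|g_+\|_{\calW}\big)=K\,.\qedhere
\]
\end{proof}

\subsection{The semigroup estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N^2:=\sum_{\sigma<k}\sum_{j\ge0}|u_j^\sigma|^2$. The levels $u^0,\dots,u^{2k-1}$ are reached from the initial
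data in at most $k$ explicit steps. Their $\ell^2$ norms, and hence those of $f^0,\dots,f^{k-1}$, are thus at most
$C_1\,N$, where $C_1$ depends only on $\lambda$ and the coefficients. For every $n\ge0$, we deduce from
\eqref{eq:dirichlet}, \eqref{eq:generating} and Proposition~\ref{prop:inverse} that
\[
\Big(\sum_{j\ge0}|u_j^{k+n}|^2\Big)^{1/2}=\|v^{k+n}\|
=\Big\|\sum_{m=0}^{\min(n,k-1)}G_{n-m}\,f^m\Big\|\le k\,K\,C_1\,N\,.
\]
This proves \eqref{eq:discrete}. For the data \eqref{eq:initial}, the Cauchy--Schwarz inequality on each cell gives
\[
\sum_{j\ge0}\Delta x\,|u_j^\sigma|^2\le\int_0^\infty|u_0(x-a\,t^\sigma)|^2\,{\rm d}x\le\|u_0\|_{L^2(\RR^+)}^2\,,
\qquad0\le\sigma\le k-1\,.
\]
Multiplying \eqref{eq:discrete} by $\Delta x$, we get \eqref{eq:main}, and with it \eqref{eq:bc}.
\end{proof}

\begin{remark}
\label{rk:converse}
Conversely, \eqref{eq:discrete} implies Assumption~\ref{as:stability}: finitely supported data can be translated
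so far to the right that the solution does not reach the boundary before a given time level, and such data are
dense. Assumption~\ref{as:stability}, the root condition \eqref{eq:root} and the estimate \eqref{eq:discrete} are
therefore equivalent.
\end{remark}

\section{Examples and counterexample}
\label{sect4}

\subsection{A scheme with branching modes}

For $\lambda\,a=1/24$, consider the consistent scheme
\[
u_j^{n+2}-u_j^{n+1}+\frac1{24}\,\big(-u_{j+1}^n+3\,u_j^n-2\,u_{j-1}^n\big)=0\,.
\]
Here $\lambda\,\calA=(1-\phi)/4$ with $\phi(\kappa):=(\kappa+3+2\,\kappa^{-1})/6$, and the roots in
\eqref{eq:root} are $(1\pm\sqrt{\phi(\kappa)})/2$. On $\Sone$ we have $|\phi|\le1$, with $\phi=1$ only at
$\kappa=1$, and the only possible double root is $1/2$. In view of Remark~\ref{rk:converse}, the scheme meets all
the assumptions of \cite{bc}. It does not meet those of \cite{lg1,lg2}, because $\phi$ has a simple zero at
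$\kappa=-1$, where the two roots collide with a square root singularity. This collision plays no role in the proof
above: the multiplier is $M=1-\zeta/2$, and $K=2$.

\subsection{The leap-frog scheme}

Let $\nu:=\lambda\,a$ satisfy $|\nu|<1$, and consider
\[
u_j^{n+2}+\nu\,\big(u_{j+1}^{n+1}-u_{j-1}^{n+1}\big)-u_j^n=0\,.
\]
This scheme is covered by \cite{lg1} but not by \cite{bc}, since $\calA(-1)=0$. For $\kappa={\rm e}^{i\theta}$, the
roots $-i\,\nu\sin\theta\pm(1-\nu^2\sin^2\theta)^{1/2}$ are distinct and have modulus one, so \eqref{eq:root}
holds. We find
\[
M=1+\frac\nu2\,(\kappa-\kappa^{-1})\,\zeta\,,\qquad\|g\|_{\calW}=\sum_{n\ge1}\frac{|\nu|^n}{n}\,,\qquad
K=\frac1{1-|\nu|}\,.
\]
The constant blows up as $|\nu|\to1$, which is the value at which a double root appears on $\Sone$.

\subsection{A system}

Stability on the whole line no longer implies \eqref{eq:discrete} if the coefficients are allowed to be matrices.
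On $\ZZ$, every solution to
\[
v_j^{n+1}=2\,(v_j^n-w_{j+1}^n)\,,\qquad w_j^{n+1}=2\,(v_{j-1}^n-w_j^n)
\]
vanishes after two steps. On $\{j\ge1\}$ with $v_0^n=w_0^n=0$, one has instead $w_1^n=(-2)^n\,w_1^0$. The scalar
nature of the scheme, which was used in Lemma~\ref{lm:multiplier} and in \eqref{eq:factorization}, is thus essential.

\end{document}
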